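\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm G}
\newcommand{\U}{\mathrm U}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
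\newcommand{\cg}{\mathfrak c}

\begin{document}

\title[Bounded holomorphic sections and Stinespring representations]
{Bounded holomorphic sections and Stinespring representations of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-algebra; Stinespring dilation; homogeneous vector bundle;
Borel-Weil theorem; Liouville theorem; determinant; complexification}
\subjclass[2020]{Primary 46L05; Secondary 46L07, 46G20, 46E22, 22E65}

\begin{abstract}
Belti\c t\u a and Gal\'e embedded the Stinespring space of a completely positive map,
invariant under a conditional expectation, into the holomorphic sections of a homogeneous
vector bundle. We determine the range of this embedding.
The Hilbert norm is recovered from suprema of pointwise norms, and we give a necessary and
sufficient condition for the range to consist of all holomorphic sections of finite norm.
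The only obstruction comes from holomorphic Fuglede-Kadison determinants, and it is absent
for von Neumann algebras and for algebras without traces.
For states no conditional expectation is needed. After a stabilization, every Stinespring
space is isometrically the space of all bounded holomorphic sections.
The main tool is a Liouville theorem on the invertible group of a $C^*$-algebra.
We also show that the base always retracts by deformation onto its real form,
although without an expectation there may be no equivariant retraction.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Borel-Weil theorem makes two assertions about an irreducible representation of a compact
Lie group. The representation space embeds into the holomorphic sections of a homogeneous
bundle, and every holomorphic section is obtained in this way. It is the second assertion
that allows one to construct the representation from the geometry. Over a noncompact base
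it requires a restriction on the size of the sections, usually square integrability.
No suitable measure is available for Banach-Lie groups.

For groups of operator algebras, Belti\c t\u a and Ratiu \cite{BR07} used reproducing
kernels instead. Their construction was made holomorphic by Belti\c t\u a and Gal\'e
\cite{BG08}, whose work is our starting point. Let $\1\in B\subseteq A$ be $C^*$-algebras,
with invertible groups $\G_B\subseteq\G_A$ and unitary groups $\U_B\subseteq\U_A$.
Suppose that $E\colon A\to B$ is a conditional expectation and
$\Phi\colon A\to\Bc(\Hc_0)$ is a unital completely positive map with $\Phi\circ E=\Phi$.
Theorem~6.10 of \cite{BG08} realizes the Stinespring representation of $\Phi$ on a space
$\Hc(E,\Phi)$ of holomorphic sections of a vector bundle $D\to\G_A/\G_B$. By means of the
Porta-Recht decomposition \cite{PR94}, it also identifies the base with the tangent bundle of
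$\U_A/\U_B$. The space $\Hc(E,\Phi)$ is defined as the range of a realization operator
$\gamma$, and its norm is transported by $\gamma$. So the theorem corresponds to the first
of the two assertions above. In this paper we deal with the second.

The geometric part of that theorem was extended to Finsler symmetric spaces in
\cite{CL10} and \cite{Mi14}, still in the presence of a contractive projection.
Borel-Weil theory for Banach-Lie groups has been developed in \cite{MNS10}, \cite{NS11},
\cite{BN12} and \cite{Ne13}. There the base is of flag type, or is homogeneous under the
real group. In contrast, $\G_A/\G_B$ is an affine variety when $A$ is finite-dimensional,
and unless $B=A$ the space of all holomorphic sections is far too large.
We know of no earlier description of $\Hc(E,\Phi)$ by a growth condition.

\textbf{Outline of the results.}
The fibers of $D$ carry natural Hilbert norms, so a section $f$ over the connected component
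$Z$ of the base point has a supremum norm $\|f\|_\infty$. To account for multiplicities we
also use the norm $\|f\|_2$, obtained by splitting $D$ into orthogonal homogeneous
subbundles and taking the $\ell^2$-sum of the supremum norms. Neither involves integration.
Denote by $\Oc^\infty(Z,D)$ and $\Oc^2(Z,D)$ the corresponding spaces of holomorphic sections.
For all the data considered in \cite{BG08}, we prove that $\gamma$ is isometric for
$\|\cdot\|_2$ and that the equality
$$
\Hc(E,\Phi)|_Z=\Oc^2(Z,D)
$$
holds \emph{if and only if} no state $(\Phi(\cdot)\eta\mid\eta)$ dominates an average of
certain determinants (Theorem~\ref{main}). If $\Phi$ is a state, the same is true for the
supremum norm, for every $B$, and with no conditional expectation.
The obstruction vanishes, for instance, if $A$ is a von Neumann algebra or $B$ has no
characters. It does occur for $C[0,1]$ and for reduced free group algebras, where it becomes
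a Szeg\H o condition. For arbitrary $A$, $B$ and $\Phi$, the Stinespring space becomes the
space of all bounded holomorphic sections once the data are tensored with $\Bc(\ell^2)$
(Corollary~\ref{stable}). Without that step the statement fails even for $2\times2$
matrices (Example~\ref{six}).

These results rest on a study of holomorphic functions $F$ on the identity component of
$\G_A$ such that $|F(g)|\le C\|g\|$. For matrices such a function is linear, by the Riemann
extension theorem and the Liouville theorem. In general the singular elements are not
removable, and determinants in the sense of \cite{FK52} and \cite{HS84} give nonlinear
examples. We show that nonlinear examples exist only when nonlinear determinants do.
The proof uses a theorem on zero products from \cite{ABEV09}.
Related questions on homomorphisms of unitary and invertible groups
are studied in \cite{Pa83}, \cite{Bu19} and \cite{Sa23}.

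The paper is arranged as follows:
\begin{enumerate}
\item[-] norms on sections, and the description of the linear sections of finite norm
(Section~\ref{sect2});
\item[-] the Liouville theorem (Section~\ref{sect3});
\item[-] the range of the realization operator (Section~\ref{sect4});
\item[-] the geometry of the base when there is no conditional expectation
(Section~\ref{sect5});
\item[-] induced representations, and examples where the obstruction appears
(Section~\ref{sect6}).
\end{enumerate}

\section{Bounded sections of like-Hermitian vector bundles}\label{sect2}

\begin{notation}\label{set}
Throughout, $\1\in B\subseteq A$ are arbitrary $C^*$-algebras. We denote by $G$ the identity
component of $\G_A$, which consists of the finite products of exponentials, and by $G^+$
the set of positive invertible elements of $A$. Put $H:=G\cap\G_B$. Then $Z:=G/H$ is the
connected component of the base point in $\G_A/\G_B$. Note that $G^+$ spans $A$ and $H$
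spans $B$. A mapping defined on $G$ is called \emph{linear} if it is the restriction of a
bounded linear mapping on $A$. We write $\cg$ for the closed linear span of the commutators
$[a,b]$ with $a,b\in A$.

Let $\Phi\colon A\to\Bc(\Hc_0)$ be unital and completely positive, with minimal Stinespring
dilation $\Phi=V^*\pi(\cdot)V$ on the Hilbert space $\Hc_A$. Let $\Hc_B$ be the closed span of
$\pi(B)V\Hc_0$ and $P\colon\Hc_A\to\Hc_B$ the orthogonal projection.
Scalar products are linear in the first variable.
\qed
\end{notation}

\begin{definition}\label{sections}
Let $D:=G\times_H\Hc_B\to Z$. A \emph{holomorphic section} of $D$ is a holomorphic mapping
$f\colon G\to\Hc_B$ such that
\begin{equation}\label{equiv}
(\forall b\in H,\ g\in G)\qquad f(bg)=\pi(b)f(g).
\end{equation}
It stands for the section $aH\mapsto[(a,f(a^{-1}))]$. If $B$ is complemented in $A$, as it
is in \cite{BG08}, then $D$ is a holomorphic vector bundle and these are its holomorphic
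sections in the usual sense. In general no manifold structure on $Z$ will be needed.
The natural action $\mu$ of $G$ and the realization operator $\gamma$ of \cite{BG08} are
$$
(\mu(k)f)(g)=f(gk),\qquad \gamma(h)(g)=P\pi(g)h\qquad(g,k\in G,\ h\in\Hc_A).
$$

Put $m(g):=P\pi(gg^*)|_{\Hc_B}$, so that $\|m(g)^{1/2}\xi\|=\|\pi(g)^*\xi\|$ for $\xi\in\Hc_B$.
The \emph{pointwise norm} of $f$ is
$$
|f|(g):=\|m(g)^{-1/2}f(g)\|
=\sup_{0\ne\xi\in\Hc_B}\frac{|(f(g)\mid\xi)|}{\|\pi(g)^*\xi\|}.
$$
It depends only on the point $g^{-1}H\in Z$. It is the norm dual, under the like-Hermitian
pairing, to the fiber norm of Definition~3.10 in \cite{BG08}.

Let $\Nc\subseteq\Bc(\Hc_B)$ be the commutant of $\{m(g)\mid g\in G\}$, that is, of
$P\pi(A)|_{\Hc_B}$. This von Neumann algebra commutes with $\pi(B)|_{\Hc_B}$, so it acts on
sections. Its projections give the splittings of $D$ into orthogonal homogeneous subbundles.
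We set
$$
\|f\|_\infty:=\sup_{g\in G}|f|(g),\qquad
\|f\|_2:=\sup\Bigl(\sum_j\|q_jf\|_\infty^2\Bigr)^{1/2},
$$
where the second supremum is over all finite families of pairwise orthogonal projections
$q_j\in\Nc$. The spaces of holomorphic sections for which these norms are finite are denoted
by $\Oc^\infty(Z,D)$ and $\Oc^2(Z,D)$.
\qed
\end{definition}

Both norms are invariant under $\mu(u)$ when $u\in G$ is unitary, and
$\|f\|_\infty\le\|f\|_2$. Since $\Nc$ commutes with $m(g)^{1/2}$, we also have
\begin{equation}\label{gauge}
(\forall n\in\Nc,\ g\in G,\ \xi\in\Hc_B)\qquad\|\pi(g)^*n\xi\|\le\|n\|\,\|\pi(g)^*\xi\|.
\end{equation}

\begin{definition}\label{adapted}
We call $\Phi$ \emph{adapted} if either $\Phi$ is a state (that is, $\Hc_0=\C$), or
$\Phi\circ E=\Phi$ for some conditional expectation $E\colon A\to B$.
A unit vector $\Omega\in\Hc_B$ is \emph{splitting} if the projection $q_\Omega$ onto the
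closure of $\pi(B)\Omega$ belongs to $\Nc$.
\qed
\end{definition}

\begin{lemma}\label{split}
If $\Phi$ is adapted, then $V\eta$ is splitting for every unit vector $\eta\in\Hc_0$, and
there is a family of splitting vectors $\Omega_i$ with $\sum_iq_{\Omega_i}=\1$.
\end{lemma}

\begin{proof}
For a state we have $q_{V\eta}=\1$. In the other case
$\Phi(c^*ab)=\Phi(c^*E(a)b)$ for $a\in A$ and $b,c\in B$, whence
$P\pi(a)|_{\Hc_B}=\pi(E(a))|_{\Hc_B}$. So $\Nc$ is the whole commutant of $\pi(B)|_{\Hc_B}$
and every unit vector is splitting. It remains to decompose $\Hc_B$ into cyclic subspaces.
\end{proof}

The group $G$ need not be dense in $A$, so we shall need the following fact.

\begin{lemma}\label{density}
Let $\ell,\omega\in A^*$ with $\omega\ge0$. If $|\ell(a)|^2\le\omega(aa^*)$ for all $a\in G$,
then the same holds for all $a\in A$.
\end{lemma}

\begin{proof}
Extend both functionals normally to $M=A^{**}$. The inequality passes from a bounded net
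$(a_i)$ to $a$ whenever $a_i^*\to a^*$ strongly. Every invertible element of $M$ has the form
$\ee^{\ie x}\ee^y$ with $x,y\in M$ self-adjoint, so it satisfies the inequality by the
Kaplansky density theorem. It is therefore enough to see that every $c\in M$ is the strong
limit of a bounded sequence of invertible elements.

We may treat the finite and the properly infinite summands of $M$ separately.
In the first, $c=u|c|$ with $u$ unitary, and we take $u(|c|+1/n)$.
In the second there are projections $p_n\uparrow\1$ and partial isometries $v_n$ with
$v_n^*v_n=p_n$ and $v_nv_n^*=\1-p_n$. The elements $p_ncp_n+v_n^*+v_n/n$ converge strongly
to~$c$. They are invertible, since their matrices over $p_nMp_n$ have the form
$\bigl(\begin{smallmatrix}*&1\\1/n&0\end{smallmatrix}\bigr)$.
\end{proof}

\begin{proposition}\label{linear}
The following assertions hold.
\begin{itemize}
\item[(a)] The operator $\gamma$ is injective and $\|\gamma(h)\|_2\le\|h\|$ for all $h\in\Hc_A$.
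\item[(b)] If $\Phi$ is adapted and $f\in\Oc^2(Z,D)$ is linear, then $f=\gamma(h)$ for some
$h$ with $\|h\|\le\|f\|_2$.
\item[(c)] Assume that $\Phi$ is a state, or that $B$ contains two isometries with
orthogonal ranges. If $f\in\Oc^\infty(Z,D)$ is linear, then $f=\gamma(h)$ for some $h$ with
$\|h\|\le\|f\|_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $\gamma(h)=0$, then $h$ is orthogonal to the total set $\pi(G)^*V\Hc_0$.
Now let $q_j\in\Nc$ be pairwise orthogonal projections. They commute with
$P\pi(A)|_{\Hc_B}$, so the closed spans of the sets $\pi(A)q_j\Hc_B$ are pairwise orthogonal.
Let $h_j$ be the components of $h$ in these subspaces. By \eqref{gauge},
$$
|(q_j\gamma(h)(g)\mid\xi)|=|(h_j\mid\pi(g)^*q_j\xi)|\le\|h_j\|\,\|\pi(g)^*\xi\|.
$$
Thus $\sum_j\|q_j\gamma(h)\|_\infty^2\le\sum_j\|h_j\|^2\le\|h\|^2$.

(b) Take $\Omega_i$ as in Lemma~\ref{split} and put $q_i=q_{\Omega_i}$. Denote the linear
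extension of $f$ again by $f$. The inequality
$|(f(a)\mid\Omega_i)|\le\|q_if\|_\infty\|\pi(a)^*\Omega_i\|$
holds on $G$, hence on $A$ by Lemma~\ref{density}. So there is $h_i$ in the closure of
$\pi(A)\Omega_i$ such that
$$
\|h_i\|\le\|q_if\|_\infty\quad\text{and}\quad(f(a)\mid\Omega_i)=(h_i\mid\pi(a)^*\Omega_i)
\quad(a\in A).
$$
The subspaces $\pi(A)\Omega_i$ are pairwise orthogonal, so $h:=\sum_ih_i$ exists and
$\|h\|\le\|f\|_2$. All values of $f-\gamma(h)$ are orthogonal to every $\Omega_i$.
By \eqref{equiv} they are orthogonal to every $\pi(B)\Omega_i$, and so $f=\gamma(h)$.

(c) For a state, repeat the proof of (b) with a single vector $\Omega_i$.
In the other case, linearity and Lemma~\ref{density} give
$$
f(ba)=\pi(b)f(a),\qquad|(f(a)\mid\xi)|\le\|f\|_\infty\|\pi(a)^*\xi\|
\qquad(a\in A,\ b\in B,\ \xi\in\Hc_B).
$$
Given $a_1,\dots,a_n\in A$ and $\xi_1,\dots,\xi_n\in\Hc_B$, choose isometries
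$s_1,\dots,s_n\in B$ with pairwise orthogonal ranges. Taking $a=\sum s_ja_j$ and
$\xi=\sum\pi(s_j)\xi_j$ we get
$$
\Bigl|\sum_j(f(a_j)\mid\xi_j)\Bigr|\le\|f\|_\infty\Bigl\|\sum_j\pi(a_j)^*\xi_j\Bigr\|.
$$
The Riesz theorem now provides $h$.
\end{proof}

\section{Determinants and holomorphic functions of linear growth}\label{sect3}

By Proposition~\ref{linear}, what remains is to decide when bounded sections are linear.
We first introduce the functions that can prevent this.

\begin{definition}\label{det}
A \emph{determinant} on $A$ is a holomorphic homomorphism $\Delta\colon G\to\C^\times$ with
$|\Delta(g)|\le\|g\|$ for all $g\in G$. Its derivative at $\1$ is denoted by $\tau_\Delta$, so that
\begin{equation}\label{detformula}
\Delta(\ee^{x_1}\cdots\ee^{x_n})=\exp\tau_\Delta(x_1+\dots+x_n).
\end{equation}
We give the set of determinants the weak$^*$ topology of the functionals $\tau_\Delta$.
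Then $\Delta\mapsto\Delta(g)$ is continuous for each $g\in G$.
Let $\Dc(A,B)$ be the set of determinants $\Delta$ which coincide with $\tau_\Delta$ on $H$,
but not on the whole of $G$.

A state $\varphi$ of $A$ \emph{dominates determinants over $B$} if there is a nonzero positive
Radon measure $\nu$ on a compact set $\Sigma\subseteq\Dc(A,B)$ such that
\begin{equation}\label{dom}
(\forall p\in G^+)\qquad\int_\Sigma\Delta(p)\de\nu(\Delta)\le\varphi(p).
\end{equation}
\qed
\end{definition}

The facts in the next lemma go back to \cite{FK52}, \cite{Ar67} and \cite{HS84}.

\begin{lemma}\label{detprop}
The following assertions hold.
\begin{itemize}
\item[(a)] The functionals $\tau_\Delta$ are exactly the tracial states $\tau$ such that
$\exp\tau(x_1+\dots+x_n)=1$ whenever $\ee^{x_1}\cdots\ee^{x_n}=\1$.
\item[(b)] Every determinant satisfies $|\Delta(g)|^2=\Delta(gg^*)$ and
\begin{equation}\label{var}
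(\forall p\in G^+)\qquad\Delta(p)=\min\{\tau_\Delta(pr)\mid r\in G^+,\ \Delta(r)=1\}.
\end{equation}
In particular, on $G^+$ it is positively homogeneous, increasing, concave, and at most $\tau_\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The functional $\tau=\tau_\Delta$ is tracial since $\Delta$ is invariant under conjugation.
From $|\ee^{\tau(x)}|\le\|\ee^x\|$ we get $\|\tau\|\le1$ and, for scalar $x$, $\tau(\1)=1$.
So $\tau$ is a state. Conversely, for $\tau$ as in (a), formula \eqref{detformula} defines a
holomorphic homomorphism with $\Delta(g^*)=\overline{\Delta(g)}$. Hence
$|\Delta(g)|^2=\Delta(gg^*)=\exp\tau(\log gg^*)\le\|g\|^2$.
Finally, $\Delta\le\tau$ on $G^+$ by the Jensen inequality. If $\Delta(r)=1$, it follows that
$\Delta(p)=\Delta(r^{1/2}pr^{1/2})\le\tau(pr)$, with equality for $r=\Delta(p)p^{-1}$.
\end{proof}

\begin{remark}\label{zero}
We shall use the following theorem of \cite{ABEV09}.
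\emph{If $\beta$ is a bounded bilinear mapping from a unital $C^*$-algebra to a Banach space, and
$\beta(a,b)=0$ whenever $ab=0$, then $\beta(a,b)=\beta(ab,\1)$ for all $a,b$.}

A known consequence (see \cite{AEVBS16}) is that $\cg$ lies in the closed span of the elements
of square zero. Indeed, if $\ell\in A^*$ vanishes on these elements, the theorem applies to
$\beta(a,b)=\ell(ba)$ and shows that $\ell$ is tracial.
\qed
\end{remark}

\begin{notation}\label{space}
Let $\Lc$ be the Banach space of holomorphic functions $F\colon G\to\C$ with
$\|F\|:=\sup_g|F(g)|/\|g\|<\infty$. For $k\in G$ put $(L(k)F)(g):=F(kg)$.
Then $L\colon G\to\Bc(\Lc)$ is an anti-homomorphism and $\|L(k)\|\le\|k\|$.
It is holomorphic, because it is locally bounded and its compositions with the norming family
of functionals $T\mapsto(TF)(g)/\|g\|$, $\|F\|\le1$, are holomorphic.
Its derivative at $\1$ is a bounded linear mapping $\lambda\colon A\to\Bc(\Lc)$, and
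$$
(\lambda(a)F)(g)=F'(g)(ag),\qquad L(\ee^a)=\ee^{\lambda(a)},\qquad
[\lambda(a),\lambda(b)]=-\lambda([a,b]).
$$

For $F\in\Lc$ the function $z\mapsto F(zg)/z$ is bounded on $\C^\times$, hence constant.
So $F(zg)=zF(g)$ and $\lambda(\1)$ is the identity. Since $G$ is connected, it follows that $F$
is linear if and only if $F''=0$. The linear functions form a closed $L(G)$-invariant
subspace of $\Lc$, which we identify with $A^*$.
\qed
\end{notation}

\begin{lemma}\label{commutators}
For every $x\in\cg$ we have $\lambda(x)\Lc\subseteq A^*$.
\end{lemma}

\begin{proof}
Let $F\in\Lc$. If $n^2=0$, then $z\mapsto F((\1+zn)g)$ is entire with at most linear growth.
So it is affine, and
\begin{equation}\label{affine}
F((\1+zn)g)=F(g)+z(\lambda(n)F)(g),\qquad|(\lambda(n)F)(g)|\le\|F\|\,\|ng\|,
\end{equation}
where the inequality follows by letting $z\to\infty$.

By Remark~\ref{zero} we may assume that $x^2=0$. We may further assume that there is $y\in A$ with
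\begin{equation}\label{room}
y^2=0,\qquad xy^*y=x.
\end{equation}
To see this, let $x=v|x|$ be the polar decomposition in $A^{**}$, and note that $|x|v=0$.
The elements $x_\varepsilon=v(|x|-\varepsilon)_+$ and $y=v\min(|x|/\varepsilon,1)$ belong to $A$
and have square zero. Moreover $x_\varepsilon y^*y=x_\varepsilon$ and
$\|x_\varepsilon-x\|\le\varepsilon$.

Put $F_1:=\lambda(x)F\in\Lc$ and fix $g\in G$. We claim that
\begin{equation}\label{depends}
F_1(k_1g)=F_1(k_2g)\quad\text{if $k_1,k_2$ are close to $\1$ and $xk_1=xk_2$.}
\end{equation}
Indeed, $x(k_1k_2^{-1}-\1)=0$, so $c=\log(k_1k_2^{-1})$ satisfies $xc=0$.
By \eqref{affine}, the entire function $z\mapsto F_1(\ee^{zc}k_2g)$ is bounded by
$\|F\|\,\|xk_2g\|$. Hence it is constant, which proves the claim.

Now let $a\in A$ be so small that $k=\1+ya$ is invertible, and put $n=k^{-1}y^*k$. Then $n^2=0$.
By \eqref{room} we have $xy=0$, so $xk^{-1}=x$ and
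$$
xn=xy^*k=x(y^*+a).
$$
By \eqref{depends}, $F_1((\1+z(y^*+a))g)=F_1((\1+zn)g)$ for small $z$. The right-hand side is
affine in $z$, by \eqref{affine} applied to $F_1$. Thus the quadratic form
$c\mapsto F_1''(g)(cg,cg)$ vanishes on a neighborhood of $y^*$, and therefore on all of $A$.
This means that $F_1''=0$.
\end{proof}

\begin{proposition}\label{spectrum}
Let $F\in\Lc$ be nonlinear, and assume that
\begin{equation}\label{Blinear}
(\forall b\in H)\qquad L(b)F=\lambda(b)F.
\end{equation}
Then there exist a nonempty compact set $\Sigma\subseteq\Dc(A,B)$ and $C>0$ such that
$$
(\forall p\in G^+)\qquad\min_{\Delta\in\Sigma}\Delta(p)\le C\|L(p)F\|.
$$
\end{proposition}

\begin{proof}
We proceed in three steps.

$1^\circ$ We first find positive elements $a_1,a_2\in A$ with $a_1a_2=0$ and
$\lambda(a_1)\lambda(a_2)F\ne0$. For all $x\in A$,
$$
\bigl((\lambda(x)^2-\lambda(x^2))F\bigr)(g)=F''(g)(xg,xg).
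$$
Since $F''\ne0$, there is a self-adjoint $x$ with $\lambda(x)^2F\ne\lambda(x^2)F$.
Apply Remark~\ref{zero} to $\beta(a,b)=\lambda(a)\lambda(b)F$ on the commutative algebra
$C^*(\1,x)$. It gives $a_1,a_2$ in that algebra with $a_1a_2=0$ and $\beta(a_1,a_2)\ne0$.
Replacing each $a_j$ by the positive or negative part of its real or imaginary part,
we may take both to be positive.

$2^\circ$ We now localize $F$, using the standard argument that a point is a set of spectral
synthesis. The operators $T_j:=\lambda(a_j)$ commute, and $\ee^{\ie tT_j}$ is an isometry for
$t\in\R$. For $\kappa\in C_c^\infty(\R)$ write $\kappa(s)=\int\check\kappa(t)\ee^{\ie ts}\de t$ and set
$$
\kappa(T_j):=\int_\R\check\kappa(t)\ee^{\ie tT_j}\de t.
$$
This calculus is multiplicative, and integration by parts gives
$\|T_j\kappa(T_j)\|\le\|\check\kappa'\|_{L^1}$. Fix $\kappa$ equal to $1$ near $0$ and put
$\kappa_\varepsilon(s)=\kappa(s/\varepsilon)$. Then
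$\|T_j\kappa_\varepsilon(T_j)\|\le\varepsilon\|\check\kappa'\|_{L^1}$. Hence the operator
$$
R:=(\1-\kappa_\varepsilon(T_1))(\1-\kappa_\varepsilon(T_2))
$$
satisfies $T_1T_2RF\ne0$ for some small $\varepsilon$, which we fix. But $T_1T_2$ vanishes
on $A^*$, since $a_2a_1=0$. Therefore $RF\notin A^*$.

$3^\circ$ By Lemma~\ref{commutators}, the operators induced by $\lambda(A)$ on $\Lc/A^*$ commute.
The closed algebra that they generate contains the operators induced by $R$ and by $L(G)$.
Let $w\ne0$ be the class of $RF$, and let $Y$ be the smallest closed subspace of $\Lc/A^*$ that
contains $w$ and is invariant under this algebra. Let $\Ac\subseteq\Bc(Y)$ be the closure of the
algebra of restrictions to $Y$. It is a commutative unital Banach algebra, and an element of
$\Ac$ that annihilates $w$ is zero. We keep the same notation for the induced operators.

For each character $\chi$ of $\Ac$, the function $\Delta=\chi\circ L$ is a determinant with
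$\tau_\Delta=\chi\circ\lambda$. These determinants form a nonempty compact set $\Sigma$.
By \eqref{Blinear} and commutativity, $L(b)=\lambda(b)$ on $Y$ for $b\in H$, so
$\Delta=\tau_\Delta$ on $H$. Choose $\kappa_0\in C_c^\infty(\R)$ with $\kappa_0(0)=1$ and
$\kappa_0\kappa_\varepsilon=\kappa_0$. Then $\kappa_0(T_j)R=0$, whence
$$
\kappa_0(\tau_\Delta(a_j))=\chi(\kappa_0(T_j))=0\qquad(j=1,2).
$$
Thus $\tau_\Delta(a_1)\tau_\Delta(a_2)\ne0=\tau_\Delta(a_1a_2)$. So $\tau_\Delta$ is not
multiplicative, and it cannot coincide with $\Delta$ on $G$. This proves that
$\Sigma\subseteq\Dc(A,B)$.

Finally let $p\in G^+$. The operators $L(p^{\ie t})$, $t\in\R$, are isometries of $Y$.
The three lines theorem gives $\|L(p^{-1})\|_{\Ac}\le\|L(p^{-n})\|_{\Ac}^{1/n}$ for all $n\ge1$.
So the norm of $L(p^{-1})$ in $\Ac$ equals its spectral radius, which is
$\max_{\Sigma}\Delta(p)^{-1}$. Consequently
$$
\|w\|\min_{\Delta\in\Sigma}\Delta(p)\le\|L(p)w\|\le\|R\|\,\|L(p)F\|,
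$$
where the last inequality holds because $R$ and $L(p)$ commute on $\Lc/A^*$.
\end{proof}

For $B=\C\1$ condition \eqref{Blinear} always holds, and $\Dc(A,\C\1)$ is the set of nonlinear
determinants. So we have obtained the following Liouville theorem.

\begin{theorem}\label{liouville}
Let $A$ be a unital $C^*$-algebra. Every holomorphic function $F$ on the identity component
of $\G_A$ with $\sup_g|F(g)|/\|g\|<\infty$ is linear if and only if every determinant on $A$
is linear. \qed
\end{theorem}

For an individual state, the estimate in Proposition~\ref{spectrum} yields more.

\begin{corollary}\label{state}
Let $\varphi$ be a state of $A$. Assume that a nonlinear $F\in\Lc$ satisfies \eqref{Blinear}
and $|F(g)|^2\le\varphi(gg^*)$ for all $g\in G$. Then $\varphi$ dominates determinants over $B$.
\end{corollary}

\begin{proof}
For $k,g\in G$ we have $|F(kg)|^2\le\|g\|^2\varphi(kk^*)$, so $\|L(k)F\|^2\le\varphi(kk^*)$.
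Proposition~\ref{spectrum}, applied to $p^{1/2}$, gives
$\min_\Sigma\Delta(p)\le C^2\varphi(p)$ for all $p\in G^+$. Hence the sets
$$
\begin{aligned}
S_1&:=\{u\in C(\Sigma,\R)\mid(\exists p\in G^+)\ \ \varphi(p)\le1\text{ and }
u(\Delta)\le\Delta(p)\text{ for all }\Delta\in\Sigma\},\\
S_2&:=\{u\in C(\Sigma,\R)\mid\min u>C^2\}
\end{aligned}
$$
are disjoint. The first is convex by Lemma~\ref{detprop}(b), and the second is open and convex.
So there is a nonzero real Radon measure $\nu_0$ on $\Sigma$ with
$\sup_{S_1}\nu_0\le\inf_{S_2}\nu_0$. Being bounded below on $S_2$, it is positive, and we
normalize it to have mass one. Then $\int\Delta(p)\de\nu_0\le C^2$ whenever $\varphi(p)\le1$.
By homogeneity, $\nu=C^{-2}\nu_0$ satisfies \eqref{dom}.
\end{proof}

\section{Stinespring representations}\label{sect4}

We begin with a converse to Corollary~\ref{state}, which turns an average of determinants
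into a section.

\begin{lemma}\label{exotic}
Let $\Omega\in\Hc_B$ be a splitting vector such that the state
$\varphi=(\pi(\cdot)\Omega\mid\Omega)$ dominates determinants over $B$.
Then $\Oc^2(Z,D)$ contains a nonlinear section.
\end{lemma}

\begin{proof}
Take $\Sigma$ and $\nu$ as in \eqref{dom}, and note that $\nu(\Sigma)\le1$.
For $g\in G$ and $b\in B$ define continuous functions on $\Sigma$ by
$d_g(\Delta)=\Delta(g)$ and $\hat b(\Delta)=\tau_\Delta(b)$.

Let $\Delta\in\Sigma$. The trace $\tau_\Delta$ is multiplicative on $H$, hence on $B$.
So $b-\hat b(\Delta)\1$ lies in the closed two-sided ideal $\{a\mid\tau_\Delta(a^*a)=0\}$.
For $p\in G^+$, the number $\Delta(p)=\exp\tau_\Delta(\log p)$ depends only on the class of $p$
modulo that ideal. Therefore, for $\varepsilon>0$,
$$
\Delta(b^*gg^*b+\varepsilon)=\Delta(|\hat b(\Delta)|^2gg^*+\varepsilon)
\ge|\hat b(\Delta)|^2|\Delta(g)|^2.
$$
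Integrating and letting $\varepsilon\to0$, we get
$\|d_g\hat b\|_{L^2(\nu)}\le\|\pi(g)^*\pi(b)\Omega\|$.
Put $q_0=q_\Omega$. The case $g=\1$ shows that there is a contraction
$J\colon\Hc_B\to L^2(\nu)$ with $J\pi(b)\Omega=\hat b$ and $J=Jq_0$.
By continuity and \eqref{gauge},
\begin{equation}\label{J}
J\pi(b)\xi=\hat b\,J\xi,\qquad\|d_g\,J\xi\|_{L^2(\nu)}\le\|\pi(g)^*\xi\|
\qquad(b\in B,\ g\in G,\ \xi\in\Hc_B).
\end{equation}

Define $f(g):=J^*d_g$. This mapping is holomorphic by \eqref{detformula}. It satisfies
\eqref{equiv}, since $d_{bg}=\hat b\,d_g$ for $b\in H$ and $J^*(\hat b\,\cdot)=\pi(b)J^*$.
Suppose that $f$ is linear. Then $(f(g)\mid\Omega)=\int\Delta(g)\de\nu$ coincides with its
derivative at $\1$, so
$$
(\forall p\in G^+)\qquad\int_\Sigma(\tau_\Delta(p)-\Delta(p))\de\nu(\Delta)=0.
$$
The integrand is continuous and nonnegative. So each $\Delta$ in the support of $\nu$
coincides with $\tau_\Delta$ on $G^+$, and then on $G$ by the identity theorem.
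This contradicts $\Sigma\subseteq\Dc(A,B)$.

It remains to estimate $\|f\|_2$. For $n\in q_0\Nc q_0$ put $\theta(n):=Jn\Omega\in L^2(\nu)$.
Then
$$
(\forall\xi\in\Hc_B)\qquad Jn\xi=\theta(n)\,J\xi.
$$
For $\xi\in\pi(B)\Omega$ this follows from \eqref{J}. It extends to $q_0\Hc_B$ by convergence in
$L^1(\nu)$, and both sides vanish on $(\1-q_0)\Hc_B$. In particular $\theta$ is multiplicative,
so $\|\theta(n)^k\|_{L^2(\nu)}\le\|n\|^k$ for all $k\ge1$. Thus $\theta$ is a unital contraction
from $q_0\Nc q_0$ into $L^\infty(\nu)$, and hence it is positive.

Given a projection $q\in\Nc$, write $q_0q=nv$ with $n=(q_0qq_0)^{1/2}$ and $v\in\Nc$ a partial
isometry. Then $Jq\xi=\theta(n)Jv\xi$, and by \eqref{J} and \eqref{gauge},
$$
|(qf(g)\mid\xi)|=\Bigl|\int_\Sigma d_g\,\theta(n)\,\overline{Jv\xi}\de\nu\Bigr|
\le\|\theta(n)\|_{L^2(\nu)}\|\pi(g)^*\xi\|.
$$
So $\|qf\|_\infty^2\le\int\theta(q_0qq_0)\de\nu$. Summing over pairwise orthogonal projections
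we obtain $\|f\|_2^2\le\nu(\Sigma)\le1$.
\end{proof}

We can now prove the main result. Part (a) is the realization of \cite{BG08}, which needs no
hypothesis once sections are understood as in Definition~\ref{sections}.
The other parts describe its range.

\begin{theorem}\label{main}
Let $\1\in B\subseteq A$ be $C^*$-algebras and $\Phi\colon A\to\Bc(\Hc_0)$ a unital
completely positive map. Then the following assertions hold:
\begin{itemize}
\item[(a)] The operator $\gamma\colon\Hc_A\to\Oc^2(Z,D)$ is an injective contraction which
intertwines $\pi|_G$ and $\mu$. If $\gamma(\Hc_A)$ is given the norm of $\Hc_A$ and $T_{\1}\mu$
is the tangent map of $\mu(\cdot)|_{\gamma(\Hc_A)}$, then
$\Phi(a)=(\gamma V)^*(T_{\1}\mu)(a)(\gamma V)$ for all $a\in A$.
\item[(b)] If $\Phi$ is adapted, then $\|\gamma(h)\|_2=\|h\|$ for all $h\in\Hc_A$.
\item[(c)] If $\Phi$ is adapted, then
$$
\gamma(\Hc_A)=\Oc^2(Z,D)
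$$
if and only if none of the states $\varphi_\eta=(\Phi(\cdot)\eta\mid\eta)$, with $\eta\in\Hc_0$
a unit vector, dominates determinants over~$B$.
\item[(d)] If $\Phi$ is adapted, then every $f\in\Oc^2(Z,D)$ can be written as $\gamma(h)+f_0$,
where $h\in\Hc_A$ and $f_0(g\ee^x)=f_0(g)$ for all $g\in G$ and $x\in\cg$.
\item[(e)] If $\Phi$ is a state, then {\rm(b)}, {\rm(c)} and {\rm(d)} also hold with
$\|\cdot\|_\infty$ and $\Oc^\infty(Z,D)$ in place of $\|\cdot\|_2$ and $\Oc^2(Z,D)$.
\item[(f)] If $B$ contains two isometries with orthogonal ranges, then for every $\Phi$ the
operator $\gamma$ is an isometry of $\Hc_A$ onto $\Oc^\infty(Z,D)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Use Proposition~\ref{linear}(a) and the identity $\mu(k)\gamma(h)=\gamma(\pi(k)h)$.
The latter gives $(T_{\1}\mu)(a)=\gamma\pi(a)\gamma^{-1}$.

(b) This follows from Proposition~\ref{linear}(a) and (b), since $\gamma(h)$ is linear.

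(c) If some $\varphi_\eta$ dominates determinants over $B$, apply Lemmas \ref{split}
and~\ref{exotic} to $\Omega=V\eta$. We get a nonlinear section in $\Oc^2(Z,D)$, which cannot
belong to $\gamma(\Hc_A)$.

Conversely, assume that no $\varphi_\eta$ dominates determinants over $B$. We show that
\begin{equation}\label{alllinear}
\text{every }f\in\Oc^\infty(Z,D)\text{ is linear.}
\end{equation}
This step does not use that $\Phi$ is adapted. Let $\|f\|_\infty\le1$, let $\eta$ be a unit
vector, and put $F(g)=(f(g)\mid V\eta)$. Then $|F(g)|^2\le\varphi_\eta(gg^*)$, so $F\in\Lc$.
For $b\in H$ we have $\ee^{zb}\in H$ for all $z\in\C$, and \eqref{equiv} gives
$$
(\lambda(b)F)(g)=(\pi(b)f(g)\mid V\eta)=F(bg).
$$
Thus \eqref{Blinear} holds, and $F$ is linear by Corollary~\ref{state}.
Then $g\mapsto(f(g)\mid\pi(b)^*V\eta)=F(bg)$ is linear for each $b\in H$.
The vectors $\pi(b)^*V\eta$ are total in $\Hc_B$, so $f$ coincides with $f'(\1)$ on $G$.
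This proves \eqref{alllinear}, and Proposition~\ref{linear}(b) completes the proof of~(c).

(d) Apply Lemma~\ref{commutators} to the opposite algebra of $A$ and sum the exponential
series. This shows that $g\mapsto F(g\ee^x)-F(g)$ is linear for all $F\in\Lc$ and $x\in\cg$.
The functions $(f(\cdot)\mid\xi)$ belong to $\Lc$, so $\mu(\ee^x)f-f$ is linear.
If moreover $x^*=-x$, then $\mu(\ee^x)$ preserves $\|\cdot\|_2$, and
$\mu(\ee^x)f-f\in\gamma(\Hc_A)$ by Proposition~\ref{linear}(b).

Hence the group generated by these unitaries $\ee^x$ acts by isometries, with bounded orbits,
on the affine space $f+\gamma(\Hc_A)$. By (b) this space is isometric to a Hilbert space.
So the circumcenter $f_0$ of an orbit exists and is a fixed point.
The holomorphic function $x\mapsto f_0(g\ee^x)$ is constant on the skew-adjoint part of $\cg$.
Since $\cg^*=\cg$, it is constant on $\cg$.

(e) Repeat these arguments with Proposition~\ref{linear}(c) in place of
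Proposition~\ref{linear}(b). The section given by Lemma~\ref{exotic} is bounded.

(f) Here $A$ has no tracial state, so $\Dc(A,B)=\emptyset$ and \eqref{alllinear} holds.
Now use Proposition~\ref{linear}(a) and~(c).
\end{proof}

\begin{remark}\label{component}
If $\Phi\circ E=\Phi$, the injectivity of $\gamma$ says that restriction to $Z$ identifies the
space $\Hc(E,\Phi)$ of \cite{BG08} with $\gamma(\Hc_A)$. One has to pass to $Z$ when $\G_A/\G_B$
is disconnected, since multiplication by the characteristic function of $Z$ preserves
holomorphy and does not increase pointwise norms.
\qed
\end{remark}

\begin{corollary}\label{inclusions}
The following properties of an inclusion $\1\in B\subseteq A$ are equivalent:
\begin{itemize}
\item[(i)] $\Dc(A,B)=\emptyset$;
\item[(ii)] for every adapted $\Phi$, $\gamma$ is an isometry of $\Hc_A$ onto $\Oc^2(Z,D)$;
\item[(iii)] for every state of $A$, $\gamma$ is an isometry of the GNS space onto
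$\Oc^\infty(Z,D)$.
\end{itemize}
They hold in each of the following cases: $A$ has no tracial state; $B$ has no character;
$A$ is simple and $B\ne\C\1$; $A$ is the closed span of its projections.
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii) and (iii). If $\Delta\in\Dc(A,B)$, then
$\varphi=\tau_\Delta$ satisfies \eqref{dom} with the point mass at $\Delta$, so (ii) and (iii) fail.

Suppose that $\Delta\in\Dc(A,B)$, and let $I=\{a\mid\tau_\Delta(a^*a)=0\}$, a proper ideal.
Then $\tau_\Delta$ is a tracial state, $\tau_\Delta|_B$ is a character, and $B\subseteq\C\1+I$.
This excludes the first three cases. If $r\in A$ is a projection, then
$z\mapsto\Delta(\1-r+zr)$ is a single-valued branch of $z^{\tau_\Delta(r)}$ on $\C^\times$.
So $\tau_\Delta(r)\in\{0,1\}$ and $r\in\C\1+I$. In the fourth case $\tau_\Delta$ is therefore
multiplicative, and $\Delta=\tau_\Delta$ on $G$ by \eqref{detformula}, a contradiction.
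\end{proof}

\begin{corollary}\label{stable}
Let $A$, $B$ and $\Phi$ be arbitrary. Let $\widetilde D\to\widetilde Z$ be the bundle associated
with the inclusion $B\otimes_{\min}\Bc(\ell^2)\subseteq A\otimes_{\min}\Bc(\ell^2)$ and the map
$\Phi\otimes\mathrm{id}$. Then the realization operator is an isometry of $\Hc_A\otimes\ell^2$
onto $\Oc^\infty(\widetilde Z,\widetilde D)$.
\end{corollary}

\begin{proof}
The minimal dilation of $\Phi\otimes\mathrm{id}$ is $\pi\otimes\mathrm{id}$.
Apply Theorem~\ref{main}(f).
\end{proof}

Theorem~\ref{main}(c) does not extend to all completely positive maps.

\begin{example}\label{six}
Let $A=M_2(\C)$, $B=\C\1$ and $\Hc_0=\C^2$, so that $\Dc(A,B)=\emptyset$. Consider
$$
\Phi(a)=\tfrac13\bigl((\Tr a)\1+a^{\top}\bigr),\qquad\Phi_0(a)=\tfrac12(\Tr a)\1.
$$
The Choi matrix of $\Phi$ is a positive multiple of the projection onto the symmetric tensors.
So $\Phi$ is completely positive and its Stinespring space has dimension $6$. That of $\Phi_0$
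has dimension $8$. The two maps define the same holomorphic bundle, and for both of them
$\frac13\|g\|^2\le m(g)\le\|g\|^2$. By Theorem~\ref{liouville}, in both cases
$\Oc^2(Z,D)=\Oc^\infty(Z,D)$ is the $8$-dimensional space of linear maps $A\to\C^2$.
Thus no condition that is unchanged under uniform equivalence of the pointwise norms can
describe $\gamma(\Hc_A)$ for all completely positive maps.
\qed
\end{example}

\section{Complexifications without conditional expectations}\label{sect5}

We turn to the geometric assertions of Theorem~6.10 in \cite{BG08}. The identification of
$\G_A/\G_B$ with the tangent bundle of $\U_A/\U_B$ gives a $\U_A$-equivariant deformation
retraction onto $\U_A/\U_B$; compare \cite{Mi14}. For a general inclusion the retraction
survives and the equivariance does not.

\begin{theorem}\label{geometry}
The following assertions hold:
\begin{itemize}
\item[(a)] For every inclusion $\1\in B\subseteq A$, the mapping $u\U_B\mapsto u\G_B$ is a
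homeomorphism of $\U_A/\U_B$ onto the fixed-point set $X$ of the involution
$g\G_B\mapsto(g^*)^{-1}\G_B$, and $X$ is a strong deformation retract of $\G_A/\G_B$.
\item[(b)] There is an inclusion of separable AF algebras, with $B$ complemented in $A$, for
which no mapping $\G_A/\G_B\to\U_A/\U_B$ is $\U_A$-equivariant. In particular, the manifold
$\G_A/\G_B$ is not equivariantly diffeomorphic to $T(\U_A/\U_B)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The point $g\G_B$ is fixed if and only if $|g|\in\G_B$, that is, if and only if it has a
unitary representative. So the mapping is a continuous bijection onto $X$.
If $u_nb_n\to u$ with $u_n,u\in\U_A$ and $b_n\in\G_B$, then $|b_n|\to\1$ and
$u_nb_n|b_n|^{-1}\to u$. Hence the inverse is continuous.

We use the selection theorem of \cite{Mi56}: for a lower semicontinuous family of nonempty
closed convex subsets of a Banach space, indexed by a metrizable space, every continuous
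selection over a closed subset extends to a global one.
The space $\G_A/\G_B$ is metrizable. For $s=g\G_B$ put $C_s:=\{gbg^*\mid b=b^*\in B\}$.
These closed real subspaces form a lower semicontinuous family, since $g\mapsto gbg^*$ is
continuous for each $b$. Each $C_s$ meets $G^+$, and $\1\in C_s$ for $s\in X$.
So for each $s_0$ there is a continuous selection that equals $\1$ on $X$ and lies in $G^+$
at $s_0$, hence near $s_0$. A partition of unity gives a continuous mapping $\sigma$ with
$\sigma(s)\in C_s\cap G^+$ for all $s$ and $\sigma=\1$ on $X$.

If $\sigma(g\G_B)=gbg^*$, then $b$ is positive and invertible in $B$, and
$\sigma(g\G_B)^{-1/2}gb^{1/2}$ is unitary. Therefore $(t,s)\mapsto\sigma(s)^{-t/2}\cdot s$,
$0\le t\le1$, is a strong deformation retraction onto $X$.

(b) Let $A$ consist of the triples $(a_j)_{j\in\mathbb Z/3\mathbb Z}$ of convergent sequences
in $M_2(\C)$, and let
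$$
B:=\{a\in A\mid a_j(n)=a_{j+1}(n)\text{ whenever }n\equiv j\bmod3\}.
$$
Both are AF algebras. The ideal $A_0$ of triples of null sequences has finite codimension in
$A$, and averaging the identified entries projects $A_0$ onto $B\cap A_0$.
So $B$ is complemented in $A$.

On the matrices of trace zero, the bilinear form $\langle k,k'\rangle=\frac12\Tr(kk')$ is
nondegenerate, and $kk'+k'k=2\langle k,k'\rangle\1$. Every complex symmetric $3\times3$ matrix
is a Gram matrix for this form. So we can choose $k_1,k_2,k_3$ of trace zero with
$$
\langle k_j,k_j\rangle=1,\qquad\langle k_i,k_j\rangle=-\tfrac34\quad(i\ne j).
$$
The matrices $k_j$ and $(4k_{j-1}+3k_j)/\sqrt7$ are anticommuting involutions, so they are
simultaneously similar to two Pauli matrices. Hence there are invertible matrices $g_j$ such that
$g_jk_jg_j^{-1}$ and $g_jk_{j-1}g_j^{-1}$ are self-adjoint unitaries.
Let $g\in\G_A$ be the triple of constant sequences $g_j$.

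Suppose that an equivariant mapping takes $g\G_B$ to $u\U_B$. For $n\equiv j$, let $b\in\G_B$
have the entry $k_j$ at the places $(j,n)$ and $(j+1,n)$, and $\1$ elsewhere.
Then $gbg^{-1}$ is unitary and fixes $g\G_B$. So it fixes $u\U_B$, that is, $u^*gbg^{-1}u\in B$.
Put $w_j:=\lim_nu_j(n)^*g_j$. Letting $n\to\infty$ within its residue class, we get
$$
s_j:=w_jk_jw_j^{-1}=w_{j+1}k_jw_{j+1}^{-1}.
$$
The matrices $s_j$ are self-adjoint. They have the same Gram matrix as the $k_j$, because $w_j$
conjugates the pair $(k_{j-1},k_j)$ to $(s_{j-1},s_j)$. Thus
$\frac12\Tr\bigl((s_1+s_2+s_3)^2\bigr)=3-\frac92<0$, which is impossible.
\end{proof}

\section{Further applications and examples}\label{sect6}

\medskip
1) \textbf{Induced representations}

Let $E\colon A\to B$ be a conditional expectation and $\rho$ a unital $*$-representation of $B$.
For $\Phi=\rho\circ E$, the Stinespring representation is the representation induced from $\rho$
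in the sense of \cite{Ri74}; see Remark~6.9 in \cite{BG08}. Here $\Nc=\rho(B)'$ and
$$
|f|(g)=\|\rho(E(gg^*))^{-1/2}f(g)\|.
$$
If $\Dc(A,B)=\emptyset$, the induced representation is thus the natural representation on the
whole of $\Oc^2(Z,D)$. If moreover $\rho$ is irreducible, this is the space of all bounded
holomorphic sections, with the supremum norm.

By Corollary~\ref{inclusions} this applies to every von Neumann algebra $A$, in which case
$Z=\G_A/\G_B$. It also applies to the Cuntz algebras, which have no tracial states.
In particular, the spaces $\Hc(E,\Phi)$ attached to similarity orbits and to Cuntz algebras in
Section~7 of \cite{BG08} are all identified with $\Oc^2(Z,D)$.

\medskip
2) \textbf{Geometric means}

Let $A=C[0,1]$, $B=\C\1$ and $\Phi=E=\varphi$ for a state $\varphi$. Since $\ee^x=\1$ forces $x$
to be constant, every state satisfies the condition of Lemma~\ref{detprop}(a).
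So the geometric mean $f(g)=\exp\varphi(\log g)$ is a holomorphic section, and $\|f\|_\infty=1$.
It is linear only when $\varphi$ is a point evaluation. For every other state, the GNS space
is a proper subspace of $\Oc^\infty(Z,D)$.

\medskip
3) \textbf{A Szeg\H o condition for free groups}

Let $A$ be the reduced $C^*$-algebra of the free group on two generators, and let $B=\C\1$.
Then $A$ has a unique tracial state $\tau$ by \cite{Po75}, and $\tau(K_0(A))=\mathbb Z$ by
\cite{PV82}. According to \cite{HS84}, the relation $\ee^{x_1}\cdots\ee^{x_n}=\1$ implies
$\tau(x_1+\dots+x_n)\in2\pi\ie\,\tau(K_0(A))$. Hence $\Dc(A,B)$ consists of a single determinant
$\Delta$, with $\tau_\Delta=\tau$. By Theorem~\ref{main}(e), the GNS space of a state $\varphi$ is
the space of all bounded holomorphic sections if and only if
$$
\inf\{\varphi(p)\mid p\in G^+,\ \Delta(p)=1\}=0.
$$
Suppose that $\varphi=\tau(d\,\cdot)$ with $0\le d\in A$. By \eqref{var}, applied to
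$d+\varepsilon$, this infimum equals $\inf_{\varepsilon>0}\Delta(d+\varepsilon)=\exp\tau(\log d)$.
So the GNS space exhausts the bounded holomorphic sections exactly when $\tau(\log d)=-\infty$.

\end{document}
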